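\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{thrm}{Theorem}[section]
\newtheorem{prpstn}[thrm]{Proposition}
\newtheorem{lmm}[thrm]{Lemma}
\theoremstyle{remark}
\newtheorem{rmrk}[thrm]{Remark}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\e}{\mathbf{e}}
\newcommand{\q}{\mathbf{q}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\UK}{U_{\mathrm{KdV}}}
\newcommand{\Ua}{U_{\mathrm{app}}}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title[Unconditional KdV approximation for internal waves]{Internal waves with a free surface: an unconditional justification of the KdV approximation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider two layers of ideal fluid with a free surface and no surface tension, in the long wave regime with small parameter $\epsilon$. Duch\^ene showed that the flow splits into four uncoupled Korteweg-de Vries waves, assuming that the full Euler system has uniformly bounded solutions over times $O(1/\epsilon)$. We prove that such solutions exist for all analytic data, of any size and with any radius of analyticity, in spite of the Kelvin-Helmholtz instability. The solutions and the approximation persist up to times of order $\epsilon^{-1}\log(1/\epsilon)$. We also find the optimal error in terms of the decay of the data: with a weight $\la x\ra^\alpha$, it is uniformly $O(\epsilon)$ on the KdV time scale if and only if $\alpha>1/2$.
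\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation of the problem}
We study the irrotational motion under gravity of two superposed layers of homogeneous, incompressible, ideal fluids, in one horizontal dimension. The bottom is flat, the upper surface is free, and there is no surface tension. We denote by $\gamma\in(0,1)$ the ratio of the upper density to the lower one, and by $\delta>0$ the corresponding ratio of depths. In the \emph{long wave regime}, the relative amplitude and the squared ratio of depth to wavelength are both equal to a small parameter $\epsilon$.

For a single layer, the Korteweg-de Vries (KdV) approximation is fully justified on its natural time scale $1/\epsilon$, by the works of Craig~\cite{Craig}, Schneider-Wayne~\cite{SW} and Bona-Colin-Lannes~\cite{BCL}. For two layers with a free surface, the reference result is due to Duch\^ene~\cite[Theorem~3.1]{D12}. Consider a family of solutions of the full Euler system which exists on $[0,T/\epsilon]$ and is uniformly bounded there in a Sobolev space. Then it is a sum of four KdV waves, up to an error $O(\epsilon\sqrt t)$. The error is $O(\epsilon)$ if the data remain in a Sobolev space after multiplication by $1+x^2$.

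The existence of such families is a hypothesis in~\cite{D12}, and it is a serious one. The tangential velocity jumps across the interface, and the resulting Kelvin-Helmholtz instability makes the two-fluid problem ill-posed in Sobolev spaces; see Kamotski-Lebeau~\cite{KL} and the survey~\cite{BL}. Lannes~\cite{Lannes13} obtained long time existence after adding surface tension, in the rigid lid configuration. Later justifications of two-layer models, such as~\cite{D14,DI}, rely on his theorem or again assume existence. To our knowledge the hypothesis of~\cite{D12} has not been verified, apart from special solutions such as traveling waves.

Without surface tension the natural framework is the analytic one, in which local solutions were built by Sulem-Sulem-Bardos-Frisch~\cite{SSBF} and Sulem-Sulem~\cite{SS}. Norms with a shrinking radius of analyticity were used for one-layer waves by Kano-Nishida~\cite{KN} and Alazard-Burq-Zuily~\cite{ABZ}, and by Schneider~\cite{Schneider} for the KdV limit of a model with unstable resonances. In our problem the instability amplifies a high frequency $\xi$ at a rate of order $\epsilon|\xi|$. A direct use of these methods therefore exhausts the radius at a time $T/\epsilon$, where $T$ is proportional to the initial radius divided by the size of the data. Such a time may be too short to observe, for instance, the emergence of solitons.

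\subsection{Main results and outline of the paper}
Our main result, Theorem~\ref{T}, removes the existence hypothesis for analytic data, with no restriction on $T$. The solution $U$ exists up to times of order $\epsilon^{-1}\log(1/\epsilon)$. If the data also lie in a Sobolev space with weight $\la x\ra^\alpha$, $\alpha\in[0,1]$, then the sum $\UK$ of the four KdV waves satisfies
\begin{equation}\label{rate}
|U(t)-\UK(t)|_{H^r}\le C\epsilon\,\omega_\alpha(t)\,e^{C\epsilon t},\qquad
\omega_\alpha(t)=\Big(1+\int_0^t\la t'\ra^{-2\alpha}\,dt'\Big)^{1/2}.
\end{equation}
The function $\omega_\alpha$ grows like $t^{1/2-\alpha}$ for $\alpha<1/2$ and like $\sqrt{\log t}$ for $\alpha=1/2$, and it is bounded for $\alpha>1/2$. Proposition~\ref{P:opt} shows that it is optimal. The radius of analyticity may even tend to zero with $\epsilon$, so that every smooth datum is covered after a modification of size $O(\epsilon^\infty)$.

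The proof has two stages. In Section~\ref{S2} we remove the frequencies above $\epsilon^{-2/3}$. The truncated system is symmetrizable up to small terms, and its radius of analyticity decays no faster than exponentially in $\epsilon t$. The estimate is of the type introduced by Levermore-Oliver~\cite{LO}. In Section~\ref{S3} we compare the truncated solution with the KdV waves, by the WKB method of~\cite{BCL,D12}.

The truncated solution solves the Euler system up to an exponentially small residual. The second stage, carried out in Appendix~\ref{SA}, corrects it into an exact solution. The main observation is that very short disturbances are almost at rest, whereas the shear travels with the long waves, at nonzero speeds. A given disturbance is thus amplified during a small fraction of the time only. We exploit this through a real change of the horizontal variable, which amounts to letting the radius of analyticity depend on $x$. Variable strips were used for the Muskat problem by Castro-C\'ordoba-Fefferman-Gancedo~\cite{CCFG}, and our gain from transversality is akin to Alinhac's ghost weight~\cite{Alinhac}.

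The threshold $\alpha>1/2$ appears as a sufficient condition in the secular growth estimates of Lannes~\cite{Lannes03}. Logarithmic time scales were recently reached for the Boussinesq equation by Hong-Jang~\cite{HJ}.

\subsection{The full Euler system}
We use the dimensionless variables of~\cite{D12}, and set $\nu=\sqrt\epsilon$. The lower layer $\{-1/\delta<z<\epsilon\zeta_2\}$ has density $\rho=1$, and the upper layer $\{\epsilon\zeta_2<z<1+\epsilon\zeta_1\}$ has density $\rho=\gamma$. If $\phi_1,\phi_2$ are the upper and lower velocity potentials, the canonical variables (see~\cite{CGK}) are
\[
U=(\zeta,v)=(\zeta_1,\zeta_2,v_1,v_2),\qquad v_1=\gamma\partial_x\big(\phi_1|_{\rm surf}\big),\qquad v_2=\partial_x\big((\phi_2-\gamma\phi_1)|_{\rm int}\big).
\]
Write the velocity as $(\mathsf u,\mathsf w)=(\partial_x\phi,\nu^{-1}\partial_z\phi)=(\partial_z\Psi,-\nu\partial_x\Psi)$. The stream function $\Psi$ is continuous across the interface and vanishes at the bottom. Among such functions it is the unique maximizer of
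\begin{equation}\label{var}
\int\big(v_1\Psi|_{\rm surf}+v_2\Psi|_{\rm int}\big)\,dx-\frac12\iint\rho\,(\mathsf u^2+\mathsf w^2)\,dx\,dz .
\end{equation}
Indeed, the Euler-Lagrange equations express irrotationality and the definition of $v$.

On the surface and on each side of the interface, let $p=\epsilon\nu\partial_x\zeta_j$ be the slope and let $\mathsf b=\frac12(\mathsf u^2-\mathsf w^2)+p\,\mathsf u\mathsf w$. We set
\[
f=(\Psi|_{\rm surf},\Psi|_{\rm int}),\qquad b=\big(\gamma\mathsf b|_{\rm surf},\ \mathsf b|_{\rm int}^{\rm lower}-\gamma\mathsf b|_{\rm int}^{\rm upper}\big),\qquad g=\diag(\gamma,1-\gamma).
\]
The kinematic and Bernoulli equations then read
\begin{equation}\label{Euler}
\partial_tU+\partial_xJF(U)=0,\qquad F(U)=(g\zeta+\epsilon b,\ f),\qquad J=\begin{pmatrix}0&I_2\\I_2&0\end{pmatrix}.
\end{equation}
This is the full Euler system of~\cite{D12}. To see it, note that the Dirichlet-Neumann operators there equal $-\epsilon\partial_xf_j$, that the trace of a potential has derivative $\mathsf u+p\mathsf w$, and that $\mathsf b=\frac12(\mathsf u+p\mathsf w)^2-\frac12(1+p^2)\mathsf w^2$.

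\subsubsection*{Notation}
We write $D=-i\partial_x$, $\la\xi\ra=(1+\xi^2)^{1/2}$ and $\Lambda=\la\nu D\ra$. The letter $k$ stands for a scaled frequency $\nu\xi$, and $(\cdot,\cdot)$ is the $L^2$ scalar product. The Fourier transform is normalized so that products become convolutions. For $\sigma,s\ge0$ we set
\[
|h|_{\sigma,s}=\big|e^{\sigma|D|}h\big|_{H^s},\qquad [h]_{\sigma,s}=\int e^{\sigma|\xi|}\la\xi\ra^s|\hat h(\xi)|\,d\xi\ \lesssim\ |h|_{\sigma,s+1},
\]
and $X^{\sigma,s}$ is the space defined by the first norm. If $\mathsf M$ is an $n$-linear Fourier multiplier with symbol bounded by $1$, Young's inequality gives
\begin{equation}\label{tame}
|\mathsf M(h_1,\dots,h_n)|_{\sigma,s}\le n^s\sum_j|h_j|_{\sigma,s}\prod_{l\ne j}[h_l]_{\sigma,0},\qquad [\mathsf M(h_1,\dots,h_n)]_{\sigma,s}\le n^s\prod_l[h_l]_{\sigma,s}.
\end{equation}
In the first bound, any factor $|h_j|_{\sigma,s}[h_l]_{\sigma,0}$ may be replaced by $[h_j]_{\sigma,s}|h_l|_{\sigma,0}$. The parameters $\gamma,\delta$ are fixed. Constants may depend on them and on the bounds in the hypotheses, but not on $\epsilon$, $t$ or $\sigma$ unless this is indicated.

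\section{Derivation and analysis of a truncated model}\label{S2}

\subsection{Expansion of the nonlocal terms}
In Appendix~\ref{SA} we shall use a horizontal variable $y$ given by $x=\chi(y)$, with $\chi'=1+q$ and $q$ small. We include it from the start, and define $F^q$ by $F^q(U\circ\chi)=F(U)\circ\chi$. Outside the appendix, only the case $q=0$ is used.

Let $\Xi(y,z)$ be continuous, affine in $z$ on $[-1/\delta,0]$ and on $[0,1]$, and equal to $0,\zeta_2,\zeta_1$ at $z=-1/\delta,0,1$. We flatten the layers by the map $(y,z)\mapsto(\chi(y),z+\epsilon\Xi)$, and set
\[
X=(\nu\partial_y\Psi,\partial_z\Psi),\qquad \mathsf j=1+\epsilon\partial_z\Xi,\qquad p=\frac{\epsilon\nu\partial_y\Xi}{1+q}.
\]
Then $\mathsf u=X_2/\mathsf j$ and $\mathsf w=p\mathsf u-X_1/(1+q)$. By~\eqref{var}, for every $\varphi$ vanishing at the bottom,
\begin{equation}\label{weak}
\iint\rho\,AX\cdot(\nu\partial_y\varphi,\partial_z\varphi)=\int(1+q)\big(v_1\varphi|_{z=1}+v_2\varphi|_{z=0}\big),\qquad
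A=\begin{pmatrix}\frac{\mathsf j}{1+q}&-p\\-p&\frac{(1+q)(1+p^2)}{\mathsf j}\end{pmatrix}.
\end{equation}
We first treat the flat problem, one frequency at a time. Let $\mathcal E$ be the Banach algebra $C([-1/\delta,0])\times C([0,1])$.

\begin{lmm}\label{L:flat}
For $k\in\RR$, $v\in\mathbb C^2$ and $G\in\mathcal E^2$, there is a unique $\Psi\in H^1(-1/\delta,1)$ with $\Psi(-1/\delta)=0$ such that $X=(ik\Psi,\Psi')$ satisfies
\[
\int\rho\,(X+G)\cdot\overline{(ik\varphi,\varphi')}\,dz=v_1\overline{\varphi(1)}+v_2\overline{\varphi(0)}
\]
for all $\varphi$ in the same space. The operator $\mathcal G(k):(v,G)\mapsto X\in\mathcal E^2$ is smooth in $k$. It is bounded uniformly in $k$, and so is each of its derivatives.
\end{lmm}

\begin{proof}
Existence and uniqueness follow from the Lax-Milgram lemma. Assume $|v|+|G|_\infty\le1$, fix $z_0$, and set $\varpi=e^{-|k||z-z_0|/4}$ and $I=\int\varpi^2|X|^2$. We have $\int\varpi^2\lesssim\la k\ra^{-1}$. Integrating $(\varpi^2|\Psi|^2)'$ from the bottom, and using Poincar\'e's inequality when $|k|\le1$, we get $\sup\varpi^2|\Psi|^2\lesssim\la k\ra^{-1}I$.

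Now take $\varphi=\varpi^2\Psi$. Since $|2\varpi\varpi'\Psi|=\frac12\varpi^2|X_1|$, we find $I\lesssim\la k\ra^{-1/2}I^{1/2}$. Hence $I\lesssim\la k\ra^{-1}$ and $|\Psi(z_0)|\lesssim\la k\ra^{-1}$, which bounds $X_1$. In each layer, $(X_2+G_2)'=-ik(X_1+G_1)=O(|k|)$. Moreover, $X_2+G_2$ has bounded mean square on an interval of length comparable to $\la k\ra^{-1}$ containing $z_0$. So $|X_2(z_0)|\lesssim1$.

Differentiating the equation in $k$ gives $\partial_kX=(i\Psi,0)+\mathcal G(k)(0,\tilde G)$, where
\[
\Psi=\int_{-1/\delta}^zX_2,\qquad \tilde G=\Big(i\Psi,\ -\frac i\rho\int_z^1\rho\,(X_1+G_1)\Big).
\]
These are bounded linear functions of $(X,G)$, independent of $k$. The bounds on the derivatives follow by induction.
\end{proof}

\begin{prpstn}\label{P:series}
Set $\q=(q,\epsilon\Lambda\zeta)$. If $[\q]_{0,0}$ is small enough, the components of $F^q$ are given by convergent series
\[
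\Lambda f=\sum_{n\ge0}f_n(\underbrace{\q,\dots,\q}_n,v),\qquad b=\sum_{n\ge0}b_n(\underbrace{\q,\dots,\q}_n,v,v).
\]
Here $f_n$ and $b_n$ are multilinear Fourier multipliers. Their symbols are smooth functions of the scaled frequencies, independent of $\epsilon$. They are bounded by $C^{n+1}$ and have bounded derivatives.
\end{prpstn}

\begin{proof}
The functions $\epsilon\partial_z\Xi$ and $\epsilon\nu\partial_y\Xi$ are obtained from $\epsilon\Lambda\zeta$ through the symbols $\la k\ra^{-1}$ and $ik\la k\ra^{-1}$, with coefficients in $\mathcal E$. So $A-I$ is a series of the stated type, with values in $\mathcal E$ and without constant term. Equation~\eqref{weak} reads
\[
X=\mathcal G(\nu D)\big((1+q)v,\ (A-I)X\big).
\]
By Lemma~\ref{L:flat}, its Neumann series is again of the stated type, and is linear in $v$. The traces defining $b$ are quadratic in $X$, with coefficients analytic in $(q,\mathsf j,p)$. Finally $\la k\ra\hat\Psi=\la k\ra^{-1}(\int_{-1/\delta}^z\hat X_2-ik\hat X_1)$, which gives the expansion of $\Lambda f$.
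\end{proof}

For $q=0$ we group the terms according to their degree:
\[
F(U)=S(\nu D)U+\epsilon F_2(U,U)+\epsilon^2F_3(U).
\]
The map $F_2$ is bilinear and symmetric, and $F_3$ is at least cubic. Solving the flat problem gives $S(k)=\diag(g,K(k))$, with
\[
K(k)^{-1}=\frac{\gamma k}{\sinh k}\begin{pmatrix}\cosh k&-1\\-1&\cosh k\end{pmatrix}+\begin{pmatrix}0&0\\0&k\coth(k/\delta)\end{pmatrix}.
\]
In particular, $\la k\ra K(k)$ is bounded, Lipschitz and uniformly positive definite.

To describe the long wave limit, we introduce the variables $\bar h_1=\zeta_1-\zeta_2$, $\bar h_2=\zeta_2$, $\bar u_1=v_1/\gamma$ and $\bar u_2=v_1+v_2$. We define symmetric matrices $S_0,S_2$ and a symmetric bilinear map $B$ on $\RR^4$ by
\begin{gather*}
U\cdot S_0U=\gamma\zeta_1^2+(1-\gamma)\zeta_2^2+\gamma\bar u_1^2+\frac{\bar u_2^2}\delta,\qquad
U\cdot S_2U=\frac{\bar u_2^2}{3\delta^3}+\gamma\Big(\frac{\bar u_2^2}{\delta^2}+\frac{\bar u_1\bar u_2}{\delta}+\frac{\bar u_1^2}3\Big),\\
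B(U,U)=\nabla\mathcal H_3(U),\qquad \mathcal H_3(U)=\tfrac12\big(\gamma\bar h_1\bar u_1^2+\bar h_2\bar u_2^2\big).
\end{gather*}
The corresponding Boussinesq flux is $F_B(U)=S_0U+\epsilon S_2\partial_x^2U+\epsilon B(U,U)$.

\begin{prpstn}\label{P:cons}
The trilinear form $(F_2(U,U'),U'')$ is totally symmetric. Moreover, if $n\ge0$, $|U|_{H^4}\le M$ and $\epsilon$ is small enough, then
\[
|F(U)-F_B(U)|_{H^n}\le C\epsilon^2|U|_{H^{n+4}}.
\]
\end{prpstn}

\begin{proof}
The maximum of~\eqref{var} is $\mathcal K=\frac12\int v\cdot f$, and its gradient in $v$ is $f$. By~\eqref{weak}, its term of order one in $\epsilon\zeta$ is $\epsilon\mathcal K_3$, with
\[
\mathcal K_3=\frac12\iint\rho\Big(\partial_z\Xi\,(X_2^2-X_1^2)+2\nu\partial_x\Xi\,X_1X_2\Big),\qquad X=\mathcal G(\nu D)(v,0).
\]
This $X$ satisfies $\partial_z(X_2^2-X_1^2)+2\nu\partial_x(X_1X_2)=0$ in each layer. Integrating by parts, we get $\mathcal K_3=\int\zeta\cdot b_0(v,v)$. Hence $F_2(U,U)$ is the gradient of $\mathcal K_3$, which proves the symmetry.

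At $k=0$ the flat solution $\Psi_0$ is piecewise affine, with slope $\bar u_1$ in the upper layer and $\bar u_2$ in the lower one. Thus $S(0)=S_0$, and the symbol of $F_2$ at the origin is $B$. The variational principle gives $v\cdot K(k)v=v\cdot K(0)v-k^2\int\rho\Psi_0^2+O(k^4)$, that is, $S(k)=S_0-k^2S_2+O(k^4)$.

The map $F$ commutes with $U\mapsto U(-\,\cdot)$, so the symbol of $F_2$ is even. It is also smooth and grows at most linearly, hence it equals $B+O(k_1^2+k_2^2)$. We conclude by~\eqref{tame}, which also bounds $F_3$.
\end{proof}

\subsection{Stability and convergence results}
Let $P=\one_{|D|\le\epsilon^{-2/3}}$. The truncated model is
\begin{equation}\label{trunc}
\partial_tU^\flat+\partial_xJPF(U^\flat)=0,\qquad U^\flat=PU^\flat.
\end{equation}
It is an ordinary differential equation in $PL^2$ as long as $[\epsilon\Lambda\zeta^\flat]_{0,0}$ stays small. On the range of $P$ we have $\Lambda\le2L$, where $L=\epsilon^{-1/6}$.

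\begin{prpstn}\label{P:trunc}
Let $s\ge5$ and $M_1>0$. There exist $C_1,C>0$ such that the following holds for small $\epsilon$. Let $\sigma(t)=\sigma_0e^{-C_1\epsilon t}$ with $\sigma_0\le1$, and let $U^\flat$ solve~\eqref{trunc} on an interval $[0,T]$ on which $\sigma(t)\ge\nu$ and $|U^\flat(t)|_{\sigma(t),4}\le M_1$. Then
\[
|U^\flat(t)|_{\sigma(t),s-1}\le Ce^{C\epsilon t}|U^\flat(0)|_{\sigma_0,s}\qquad\text{on }[0,T].
\]
\end{prpstn}

\begin{proof}
We write $U$ for $U^\flat$, and set $\mathcal M=e^{\sigma|D|}\la D\ra^s$, $W=\mathcal MU$ and $Z=\la D\ra^{1/2}W$. We use the norm $\|W\|_*^2=|W_\zeta|_{L^2}^2+|\Lambda^{-1/2}W_v|_{L^2}^2$, which is equivalent to $(SW,W)$. For a vector $U\in\mathbb C^4$, let $|U|_\xi=|\zeta|+\la\nu\xi\ra^{-1/2}|v|$.

By Proposition~\ref{P:series} and Peetre's inequality, the symbol of $F_2$ satisfies
\begin{equation}\label{F2}
\big|JF_2(\xi_1,\xi_2)[U_1,U_2]\big|_{\xi_1+\xi_2}\lesssim\la\xi_2\ra^{3/2}\,|U_1|_{\xi_1}\,|U_2| .
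\end{equation}
It follows that
\begin{equation}\label{F2b}
|(F_2(U',W),W')|\lesssim[U']_{0,2}\,\|W\|_*\,\|\Lambda^{1/2}W'\|_* .
\end{equation}
The operator $\mathcal S=S(\nu D)+2\epsilon PF_2(U,\cdot)$ is symmetric on $PL^2$, by Proposition~\ref{P:cons}. By~\eqref{F2b}, the energy $E=(\mathcal SW,W)$ is equivalent to $\|W\|_*^2$. With $\mathcal C=\mathcal MF_2(U,U)-2F_2(U,W)$, we have
\[
\partial_tW=\dot\sigma|D|W-\partial_xJ\mathcal SW-\epsilon\partial_xJP\mathcal C-\epsilon^2\partial_xJP\mathcal MF_3(U).
\]
Since $(\mathcal SW,\partial_xJ\mathcal SW)=0$, we obtain
\begin{align*}
\frac{dE}{dt}={}&2\dot\sigma(\mathcal SW,|D|W)+2\epsilon(F_2(\partial_tU,W),W)-2\epsilon(SW,\partial_xJ\mathcal C)\\
&-4\epsilon^2(PF_2(U,W),\partial_xJ\mathcal C)-2\epsilon^2(\mathcal SW,\partial_xJ\mathcal MF_3).
\end{align*}

In the last two terms we put half a derivative on each side, and use~\eqref{tame} with $\Lambda\le2L$. They are $O(\epsilon^2L^3\|Z\|_*^2)=O(\epsilon\nu\|Z\|_*^2)$. In the same way, the first term is at most $c\dot\sigma\||D|^{1/2}W\|_*^2+C\epsilon L^2|\dot\sigma|\|Z\|_*^2$ for some $c>0$. The equation gives $[\partial_tU]_{0,2}\lesssim1$, so by~\eqref{F2b} the second term is $O(\epsilon\|W\|_*^2+\epsilon\nu\|Z\|_*^2)$.

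It remains to treat the third term. The symbol of $\mathcal C$ is $(\mathcal M(\xi)-\mathcal M(\xi_1)-\mathcal M(\xi_2))F_2(\xi_1,\xi_2)$, with $\xi=\xi_1+\xi_2$. By symmetry we may assume $|\xi_2|\le|\xi_1|$. The mean value theorem and the monotonicity of $\mathcal M(\xi)/\la\xi\ra$ in $|\xi|$ give
\[
|\xi|\,\big|\mathcal M(\xi)-\mathcal M(\xi_1)-\mathcal M(\xi_2)\big|\lesssim\big(1+\sigma\la\xi\ra^{1/2}\la\xi_1\ra^{1/2}\big)\la\xi_2\ra e^{\sigma|\xi_2|}\mathcal M(\xi_1).
\]
Together with~\eqref{F2}, this bounds the third term by $C\epsilon[U]_{\sigma,3}(\|W\|_*^2+\sigma\|Z\|_*^2)$.

Since $\nu\le\sigma$, we arrive at
\[
\frac{dE}{dt}\le C\epsilon E+c\dot\sigma\||D|^{1/2}W\|_*^2+C\epsilon\big(\sigma+L^2|\dot\sigma|\big)\|Z\|_*^2 .
\]
Now $\|Z\|_*^2\le\|W\|_*^2+\||D|^{1/2}W\|_*^2$. With $C_1=2C/c$ and $\epsilon$ small, we get $dE/dt\lesssim\epsilon E$. The result follows from $|U|_{\sigma,s-1}\lesssim\|W\|_*\lesssim|U|_{\sigma,s}$.
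\end{proof}

The next proposition is the core of the paper. It says that a solution of~\eqref{trunc} made of traveling waves is exponentially close to a solution of the full system. Its proof is given in Appendix~\ref{SA}.

\begin{prpstn}\label{P:shadow}
There is an absolute constant $\beta\in(0,1/4]$ with the following property. Let $M>0$, and let $c_i\in\RR\setminus\{0\}$ and $\e_i\in\RR^4$ $(i=1,\dots,4)$. Let $\epsilon$ be small enough, and set $\eta=\epsilon^\beta$. Let $U^\flat$ solve~\eqref{trunc} on $[0,T]$, with $T\le1/(\epsilon\eta)$ and $U^\flat(0)=PU^0_\epsilon$. Assume that
\[
|U^0_\epsilon|_{8\eta^2,11}\le\eta^{-1},\qquad |U^\flat(t)|_{8\eta^2,11}\le\eta^{-1}\quad\text{on }[0,T].
\]
Assume also that there are real functions $u_i\in C^1([0,T];L^2)$ such that, on $[0,T]$,
\[
|u_i|_{H^6}\le M,\qquad|\partial_tu_i+c_i\partial_xu_i|_{L^2}\le M\epsilon,\qquad\Big|U^\flat-\sum_iu_i\e_i\Big|_{L^2}\le\epsilon^{1/3}.
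\]
Then~\eqref{Euler} has a solution on $[0,T]$ with $U(0)=U^0_\epsilon$, and
\[
|U(t)-U^\flat(t)|_{\eta^2/2,1}\le e^{-1/\sqrt\epsilon}.
\]
It is the only solution with these data which is continuous with values in $X^{\sigma,1}$ for some $\sigma>0$.
\end{prpstn}

\section{The KdV approximation}\label{S3}

The matrix $JS_0$ is symmetric for the scalar product defined by $S_0$. Its eigenvalues $c_1,\dots,c_4$ are the four numbers
\[
\pm\Big(\frac{1+\delta\pm\sqrt{(1-\delta)^2+4\gamma\delta}}{2\delta}\Big)^{1/2},
\]
which are distinct and nonzero. Let $\e_i$ be corresponding eigenvectors, with $\e_i\cdot S_0\e_j=\delta_{ij}$. Set $\lambda_i=6c_i\mathcal H_3(\e_i)$ and $\mu_i=c_i\,\e_i\cdot S_2\e_i$, and note that $\mu_i\ne0$. Given $U^0$, we define $\UK=\sum_iu_i\e_i$, where
\begin{equation}\label{KdV}
\partial_tu_i+c_i\partial_xu_i+\epsilon\lambda_iu_i\partial_xu_i+\epsilon\mu_i\partial_x^3u_i=0,\qquad u_i(0)=\e_i\cdot S_0U^0 .
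\end{equation}
These are the four equations of~\cite{D12}. We use the following result of Bona-Smith~\cite{BS}: for an integer $s\ge2$ and data in $H^s$, the KdV equation has a unique global solution, whose $H^s$ norm is bounded for all times in terms of that of the data. The bound is uniform in $\epsilon$, which scales out of~\eqref{KdV}.

\begin{thrm}\label{T}
Let $\beta>0$ be the absolute constant of Proposition~\ref{P:shadow}. Let $\gamma\in(0,1)$, $\delta>0$ and $M>0$. Let $r\ge4$ be an integer and $s=r+8$. There exist $C,T_0,\epsilon_0>0$ such that the following holds for all $\epsilon\le\epsilon_0$ and $\alpha\in[0,1]$. Let $U^0$ and $U^0_\epsilon$ be real and satisfy
\[
|\la x\ra^\alpha U^0|_{H^s}\le M,\qquad|U^0_\epsilon|_{\epsilon^\beta,s}\le M,\qquad|U^0_\epsilon-U^0|_{H^{r+2}}\le M\epsilon .
\]
Then the full Euler system~\eqref{Euler} with data $U^0_\epsilon$ has a unique solution on $[0,T_\epsilon]$, where $T_\epsilon=T_0\,\epsilon^{-1}\log(1/\epsilon)$, which is continuous with values in $X^{\sigma,s}$ for some $\sigma>0$. For $t\in[0,T_\epsilon]$,
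\[
|U(t)|_{H^{s-1}}\le Ce^{C\epsilon t},\qquad|U(t)-\UK(t)|_{H^r}\le C\epsilon\,\omega_\alpha(t)\,e^{C\epsilon t}\le\epsilon^{1/3}.
\]
\end{thrm}

\begin{proof}
We combine the results of Section~\ref{S2} with Proposition~\ref{P:KdV} below. Let $\eta=\epsilon^\beta$. Let $M_0\ge M$ bound $\UK$ in $H^{r+2}$ for all times, and set $M_1=3M_0+5$. Let $U^\flat$ solve~\eqref{trunc} with data $PU^0_\epsilon$, and let $\sigma(t)=\eta e^{-C_1\epsilon t}$ be as in Proposition~\ref{P:trunc}. The constants below depend on $M_1$, but not on $T_0$. We choose $T_0$ so small that, for small $\epsilon$ and on $[0,T_\epsilon]$, we have $\sigma(t)\ge8\eta^2\ge\nu$ and every factor $Ce^{C\epsilon t}$ is at most $\eta^{-1/2}$.

Let $[0,T]\subset[0,T_\epsilon]$ be the largest interval on which $U^\flat$ exists and $|U^\flat|_{\sigma,r+1}\le M_1$. On it, Proposition~\ref{P:trunc} gives
\begin{equation}\label{high}
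|U^\flat|_{\sigma,s-1}\le Ce^{C\epsilon t}\le\eta^{-1/2}.
\end{equation}
We also have $|(1-P)F(U^\flat)|_{H^{r+3}}\lesssim\epsilon^{8/3}|U^\flat|_{H^{r+7}}$. With Proposition~\ref{P:cons}, this yields
\[
|\partial_tU^\flat+\partial_xJF_B(U^\flat)|_{H^{r+2}}\le C\epsilon^2e^{C\epsilon t}.
\]
Since $|U^\flat(0)-U^0|_{H^{r+2}}\lesssim\epsilon$, Proposition~\ref{P:KdV} applies, and
\begin{equation}\label{low}
|U^\flat-\UK|_{H^r}\le C\epsilon\,\omega_\alpha(t)\,e^{C\epsilon t}\le\epsilon\sqrt{1+t}\;\eta^{-1/2}\le\epsilon^{1/3}.
\end{equation}
Interpolating between~\eqref{high} and~\eqref{low} gives $|U^\flat|_{H^{r+1}}\le M_0+1$. The inequality $e^a\le e+ae^a$, for $a\ge0$, then implies
\[
|U^\flat|_{\sigma,r+1}\le e|U^\flat|_{H^{r+1}}+\sigma|U^\flat|_{\sigma,r+2}\le e(M_0+1)+1<M_1 .
\]
Hence $T=T_\epsilon$. By~\eqref{high} and~\eqref{low}, Proposition~\ref{P:shadow} applies on $[0,T_\epsilon]$ and provides $U$. The difference $U-U^\flat$ is exponentially small in $X^{\eta^2/4,s}$, so both estimates carry over to $U$.
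\end{proof}

\begin{rmrk}
For any fixed $T$, the interval $[0,T/\epsilon]$ is contained in $[0,T_\epsilon]$ when $\epsilon$ is small. Two choices of data are of particular interest.
\begin{enumerate}
\item If $U^0\in X^{\sigma_0,s}$ for some $\sigma_0>0$, one may take $U^0_\epsilon=U^0$. No smallness is required, and no decay either when $\alpha=0$.
\item If $U^0\in H^\infty$, one may take $U^0_\epsilon=\one_{|D|\le\epsilon^{-\beta}}U^0$, which differs from $U^0$ by $O(\epsilon^\infty)$. Thus every smooth solution of~\eqref{KdV} is the long wave limit of exact solutions of the Euler system.
\end{enumerate}
\end{rmrk}

\subsection{Formal derivation}
We have $\e_i\cdot S_0Jw=c_i\,\e_i\cdot w$ for all $w\in\RR^4$. Hence, for $U=\sum_ju_j\e_j$, the $i$-th component of $\partial_tU+\partial_xJF_B(U)$ is
\begin{equation}\label{comp}
\partial_tu_i+c_i\partial_x\Big(u_i+\epsilon\sum_{j,l}\e_i\cdot B(\e_j,\e_l)\,u_ju_l+\epsilon\sum_j\e_i\cdot S_2\e_j\,\partial_x^2u_j\Big).
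\end{equation}
The terms involving only $u_i$ give~\eqref{KdV}. The terms involving a single other wave are removed by a bounded corrector. We set $\Ua=\UK+\epsilon U_1$, with
\[
U_1=\sum_{i\ne j}\frac{c_i}{c_j-c_i}\Big(\e_i\cdot B(\e_j,\e_j)\,u_j^2+\e_i\cdot S_2\e_j\,\partial_x^2u_j\Big)\e_i .
\]
For $U^0\in H^{r+8}$, the function $U_1$ is bounded in $H^{r+6}$, and~\eqref{comp} gives
\begin{equation}\label{res}
|\partial_t\Ua+\partial_xJF_B(\Ua)|_{H^{r+2}}\lesssim\epsilon^2+\epsilon\,\Gamma(t),\qquad\Gamma(t)=\sum_{j\ne l}|u_ju_l|_{H^{r+3}} .
\end{equation}

\subsection{Rigorous justification}
We first estimate the interactions between different waves.

\begin{lmm}\label{L:cross}
If $\alpha\in[0,1]$ and $|\la x\ra^\alpha U^0|_{H^{r+8}}\le M$, then $\int_0^t\Gamma\le C\omega_\alpha(t)e^{C\epsilon t}$.
\end{lmm}

\begin{proof}
Write $u_j(t,x)=\tilde u_j(\epsilon t,x-c_jt)$, and let $\tau=\epsilon t$. The weight $\varpi=\la x\ra^{2\alpha}$ satisfies $|\varpi'|\lesssim\varpi^{1/2}$ and $|\varpi'''|\lesssim1$. We have the identity
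\[
\int\varpi hh'''=-\frac32\int\varpi'hh''+\frac14\int\varpi'''h^2 .
\]
Therefore the quantity $Q=\sum_{n\le r+6}\int\varpi|\partial_x^n\tilde u_j|^2$ satisfies $dQ/d\tau\lesssim Q+|\tilde u_j|_{H^{r+8}}^2$. In the nonlinear term, the highest derivative is integrated by parts. To justify the computation, one first uses the bounded weights $\varpi\la x/a\ra^{-2\alpha}$ and lets $a\to\infty$. It follows that $Q\le Ce^{C\tau}$.

Let $\mathfrak m_j(x)^2=\sum_{n\le r+3}\sup_{\tau\le\epsilon t}|\partial_x^n\tilde u_j(\tau,x)|^2$. We bound each supremum by the initial value plus the integral of the $\tau$-derivative, and use the equation. This gives $\int\varpi\,\mathfrak m_j^2\le Ce^{C\epsilon t}$. For $j\ne l$ we have $\la t'\ra\lesssim\la x-c_jt'\ra\la x-c_lt'\ra$. Hence
\[
\int_0^t\la t'\ra^{2\alpha}\Gamma(t')^2\,dt'\lesssim\sum_{j\ne l}\iint(\varpi\mathfrak m_j^2)(x-c_jt')\,(\varpi\mathfrak m_l^2)(x-c_lt')\,dx\,dt'\le Ce^{C\epsilon t}.
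\]
The Cauchy-Schwarz inequality concludes the proof.
\end{proof}

\begin{prpstn}\label{P:KdV}
Let $r\ge4$, $\alpha\in[0,1]$ and $|\la x\ra^\alpha U^0|_{H^{r+8}}\le M$. Let $U\in C^0([0,T];H^{r+5})\cap C^1([0,T];H^{r+2})$ satisfy $|U(0)-U^0|_{H^{r+2}}\le M\epsilon$ and
\[
|U|_{H^{r+1}}\le M,\qquad|U|_{H^{r+2}}\le Me^{M\epsilon t},\qquad|\partial_tU+\partial_xJF_B(U)|_{H^{r+2}}\le M\epsilon^2e^{M\epsilon t}.
\]
Then~\eqref{rate} holds on $[0,T]$ for small $\epsilon$, with $C$ independent of $T$.
\end{prpstn}

\begin{proof}
We may assume $\epsilon e^{M\epsilon t}\le1$, since otherwise the estimate is trivial. Then $\partial_tU$ is bounded in $L^\infty$. The difference $R=U-\Ua$ satisfies
\[
\partial_tR+\partial_xJ\mathcal BR=\mathcal R,\qquad\mathcal B=S_0+\epsilon S_2\partial_x^2+\epsilon B(U+\Ua,\cdot).
\]
The operator $\mathcal B$ is symmetric. By~\eqref{res} and the hypotheses,
\[
|\mathcal R|_{H^{r+2}}\lesssim\epsilon\Gamma+\epsilon^2e^{M\epsilon t},\qquad|R|_{H^{r+2}}\lesssim e^{M\epsilon t},\qquad|R(0)|_{H^{r+2}}\lesssim\epsilon .
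\]
Set $E=\sum_{n\le r}(\mathcal B\partial_x^nR,\partial_x^nR)$. For some $c>0$ we have $E\ge c|R|_{H^r}^2-C\epsilon|R|_{H^r}|R|_{H^{r+2}}$. Moreover $(\mathcal Bh,\partial_xJ\mathcal Bh)=0$ and $|\partial_x[\partial_x^n,\mathcal B]R|_{L^2}\lesssim\epsilon|R|_{H^r}$. Therefore
\[
\frac{dE}{dt}\lesssim|R|_{H^r}\Big(\epsilon|R|_{H^r}+|\mathcal R|_{H^{r+2}}+\epsilon^2|R|_{H^{r+2}}\Big).
\]
Let $Y(t)=\sup_{[0,t]}|R|_{H^r}$. Integrating in time and using Lemma~\ref{L:cross}, we find
\[
Y(t)\lesssim\epsilon\,\omega_\alpha(t)e^{C\epsilon t}+\epsilon\int_0^tY .
\]
We conclude by Gronwall's lemma, since $\Ua-\UK=O(\epsilon)$ in $H^r$.
\end{proof}

\begin{rmrk}
Analyticity plays no role in Proposition~\ref{P:KdV}. By Proposition~\ref{P:cons}, it applies to any family of solutions of~\eqref{Euler} which is bounded in $H^{r+8}$ on $[0,T/\epsilon]$. So the rates~\eqref{rate} also hold in the conditional setting of~\cite{D12}, at the price of a few more derivatives.
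\end{rmrk}

\subsection{Discussion}
We now show that $\omega_\alpha$ cannot be replaced by a function of smaller order, whatever the values of $\gamma$ and $\delta$.

\begin{prpstn}\label{P:opt}
Let $\alpha\in[0,1]$. There exist $c,M>0$ with the following property. For every $t\ge1$, there is $U^0$ with $|\la x\ra^\alpha U^0|_{H^s}+|U^0|_{1,s}\le M$ such that the solution of Theorem~\ref{T} with $U^0_\epsilon=U^0$ satisfies
\[
\lim_{\epsilon\to0}\ \epsilon^{-1}|U(t)-\UK(t)|_{L^2}\ \ge\ c\,\omega_\alpha(t).
\]
In particular, for $\alpha\le1/2$ there is no $O(\epsilon)$ estimate on $[0,T/\epsilon]$ which is uniform over such data.
\end{prpstn}

\begin{proof}
Fix $i$. We claim that $\e_l\cdot B(\e_i,\e_i)\ne0$ for some $l\ne i$. Otherwise $\nabla\mathcal H_3(\e_i)=aS_0\e_i$ for some $a\in\RR$. The components of $\e_i$ satisfy $\bar u_1=c_i\bar h_1$ and $\zeta_1=c_i\bar u_1$. In particular $\bar u_1\ne0$, since otherwise $\zeta=0$ and then $\e_i=0$. In the variables $(\bar h,\bar u)$, the derivative in $\bar u_1$ gives $\bar h_1=a$, so $\bar u_1=ac_i$. The derivative in $\bar h_1$ gives $\bar u_1=2ac_i$. This contradiction proves the claim. We fix such an $l$, and set $\ell=2c_i\,\e_i\cdot B(\e_i,\e_l)\ne0$ and $d=c_i-c_l$.

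Let $\varphi(x)=e^{-x^2}$ and
\[
\psi(x)=\omega_\alpha(t)^{-1}\int_0^t\la t'\ra^{-2\alpha}\varphi(x-dt')\,dt' .
\]
The function $\psi$ is the convolution of $\varphi$ with a function $h$ such that $|\la x\ra^\alpha h|_{L^2}\lesssim1$. So the four data $U^0=\pm\varphi\e_i\pm\psi\e_l$ satisfy the required bounds, uniformly in $t$.

On $[0,t]$, as $\epsilon\to0$, both $U$ and $\UK$ converge in $H^r$ to the free waves $\sum_ju_j(0,x-c_jt')\e_j$. By Proposition~\ref{P:cons}, \eqref{comp} and Duhamel's formula, $\epsilon^{-1}(U-\UK)$ converges in $L^2$. The limit is the sum of a linear and a quadratic function of the data. An alternating average over the four choices of signs isolates its part that is bilinear in $(\varphi,\psi)$. The $i$-th component $z$ of this part solves
\[
(\partial_{t'}+c_i\partial_x)z=-\ell\,\partial_x\big(\varphi(x-c_it')\psi(x-c_lt')\big),\qquad z|_{t'=0}=0 .
\]
Thus $z(t,x+c_it)=-\ell\,\partial_x(\varphi\Phi)$, where $\Phi(x)=\int_0^t\psi(x+dt')\,dt'$. For $t\ge1$ we have $0\le\Phi\lesssim\omega_\alpha(t)$ and $\Phi(0)\gtrsim\omega_\alpha(t)$. The inequality $|\varphi\Phi|_\infty^2\le|\varphi\Phi|_{L^2}|\partial_x(\varphi\Phi)|_{L^2}$ then gives $|z(t)|_{L^2}\gtrsim\omega_\alpha(t)$. So one of the four data has the stated property.
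\end{proof}

We do not claim that the other features of Theorem~\ref{T} are optimal. The exponent $\beta$ given by the proof is small, and we have not determined how fast the initial radius of analyticity may shrink with $\epsilon$. Nor do we know whether the logarithmic time scale can be exceeded. The proof uses in an essential way that the waves are square integrable on the whole line, so it does not apply to periodic data.

\appendix
\section{Proof of Proposition~\ref{P:shadow}}\label{SA}

We first construct a change of variable, and then prove an energy estimate in the new variable. Existence and uniqueness follow from this estimate. Below, $N$ denotes an absolute exponent which may increase from line to line. It takes finitely many values, none of which depends on $\beta$. We fix $\beta\le1/4$ so small that $\eta^{-N}\le\epsilon^{-1/6}$ for all of them.

\subsection{The change of variable}
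We use the radius $\sigma(t)=2\eta^2-\epsilon\eta^3t$, which stays in $[\eta^2,2\eta^2]$. If $h$ has compact spectrum, we write $h^\sigma=e^{\sigma D}h=h(\cdot-i\sigma)$. This operation respects products. Set
\[
a_i=\one_{|D|\le\eta^{-2}}u_i,\qquad U_a=(\zeta_a,v_a)=\sum_ia_i\e_i,\qquad w_i=|a_i^\sigma|^2 .
\]
The spectrum of $w_i$ lies in $\{|\xi|\le2\eta^{-2}\}$. The hypotheses give
\[
[a_i]_{3\eta^2,5}\lesssim1,\qquad|w_i|_{L^1}\lesssim1,\qquad|\partial_tw_i+c_i\partial_yw_i|_{L^1}\lesssim\epsilon .
\]
Since $c_i\ne0$, we can define real functions $\theta_i$ by
\[
\hat\theta_i(t,\xi)=-\epsilon\eta^{-13}\,\frac{\one_{|\xi|\ge\eta^{17}}}{c_i\,\xi\sinh(\sigma\xi)}\,\hat w_i(t,\xi).
\]
We set $\theta=\sum_i\theta_i$ and
\[
\chi(t,y)=y+\theta(t,y),\qquad q=\partial_y\theta,\qquad V=\frac{\partial_t\theta}{1+q},\qquad V_0=-\sum_ic_i\partial_y\theta_i .
\]
The bounds on $w_i$, together with $\dot\sigma=-\epsilon\eta^3$, imply
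\begin{equation}\label{theta}
[\theta]_{\sigma,6}+[V_0]_{\sigma,4}\lesssim\epsilon\eta^{-N},\qquad[V-V_0]_{\sigma,4}\lesssim\epsilon^2\eta^{-N}.
\end{equation}
As $V_0$ is real, $\operatorname{Im}V_0^\sigma=-i\sinh(\sigma D)V_0=\epsilon\eta^{-13}\sum_i\one_{|D|\ge\eta^{17}}w_i$. Since $\hat w_i$ is bounded, we obtain the pointwise inequality for which $\theta$ was designed:
\begin{equation}\label{key}
\operatorname{Im}V_0^\sigma\ \ge\ \epsilon\eta^{-13}\sum_i|a_i^\sigma|^2-C\epsilon\eta^4 .
\end{equation}

By~\eqref{theta}, $\chi(t,\cdot)$ is a diffeomorphism close to the identity. The formulas of Taylor and Lagrange read
\[
h\circ\chi=\sum_{n\ge0}\frac{\theta^n\partial^nh}{n!},\qquad h\circ\chi^{-1}=h+\sum_{n\ge1}\frac{(-1)^n}{n!}\partial^{n-1}(\theta^n\partial h).
\]
With $|\xi|^n/n!\le a^{-n}e^{a|\xi|}$, for $a=\eta^2$ or $a=\eta^2/2$, they give
\begin{equation}\label{compo}
[h\circ\chi-h]_{\sigma,5}\lesssim\epsilon\eta^{-N}[h]_{3\eta^2,5},\qquad|h\circ\chi|_{\sigma,2}\lesssim|h|_{3\eta^2,2},\qquad|h\circ\chi^{-1}|_{\eta^2/2,1}\lesssim|h|_{\eta^2,1}.
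\end{equation}

Let $\tilde U=(\tilde\zeta,\tilde v)=U^\flat\circ\chi$ and $\tilde\q=(q,\epsilon\Lambda\tilde\zeta)$. Splitting the frequencies at $\eta^{-2}$, we get $[U^\flat-U_a]_{3\eta^2,5}\lesssim\eta^{-11}\epsilon^{1/3}+\eta^{10}\lesssim\eta^8$. By~\eqref{compo},
\begin{equation}\label{coef}
[\tilde v-v_a]_{\sigma,4}\lesssim\eta^8,\qquad[\tilde v]_{\sigma,4}\lesssim1,\qquad[\tilde\q]_{\sigma,4}\lesssim\epsilon\eta^{-N}.
\end{equation}

We look for $U$ in the form $U\circ\chi=\tilde U+R$. Then~\eqref{Euler} is equivalent to
\begin{equation}\label{eqR}
\partial_tR=\mathcal LR+\mathcal N(R)-\mathcal R,\qquad R(0)=\big((1-P)U^0_\epsilon\big)\circ\chi(0,\cdot),
\end{equation}
where
\begin{gather*}
\mathcal LR=V\partial_yR-\frac{1}{1+q}\partial_yJ\,dF^q(\tilde U)R,\qquad\mathcal R=\big((1-P)\partial_xJF(U^\flat)\big)\circ\chi,\\
\mathcal N(R)=-\frac1{1+q}\partial_yJ\big(F^q(\tilde U+R)-F^q(\tilde U)-dF^q(\tilde U)R\big).
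\end{gather*}
By~\eqref{tame}, $|F(U^\flat)|_{8\eta^2,11}\lesssim\eta^{-1}$. The factor $1-P$ and~\eqref{compo} then give
\begin{equation}\label{small}
|R(0)|_{\sigma(0),2}+|\mathcal R|_{\sigma,2}\le\varrho,\qquad\varrho=\exp(-4\eta^2\epsilon^{-2/3}).
\end{equation}

\subsection{Energy estimate}
Let $\kappa=\epsilon\eta^4$, and define
\[
m(k)=\big(\la k\ra+\kappa^2\la k\ra^2\big)^{1/2},\qquad\Theta(k)=\diag\big(m(k)g^{1/2},\ (\la k\ra K(k))^{1/2}\big).
\]
The term $\kappa^2\la k\ra^2$ acts in the energy like a small artificial surface tension. We set
\[
\mathcal W=e^{\sigma|D|}\la D\ra\,\Theta(\nu D),\qquad W=\mathcal WR,\qquad Z=\la D\ra^{1/2}W,
\]
and we write $|\cdot|$ for the $L^2$ norm of a function.

\begin{lmm}\label{L:lin}
For real $R$, we have $(\mathcal W\mathcal LR,W)\le C\epsilon\eta^4|Z|^2+C\nu\eta^{-N}|W|^2$.
\end{lmm}

\begin{proof}
\emph{Step 1: the part with constant coefficients.} This part is $-\partial_yJS(\nu D)$. We have $\Theta^2=\la k\ra S+\diag(\kappa^2\la k\ra^2g,0)$. The matrix $SJS$ is symmetric, so $\la k\ra S$ does not contribute. In the remaining term,
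\[
\kappa^2\la k\ra^2|\xi|\,|\hat R_\zeta|\,|K\hat R_v|\lesssim\kappa|\xi|\;m|\hat R_\zeta|\;|\hat R_v| ,
\]
so the contribution is $O(\kappa|Z|^2)$.

\emph{Step 2: negligible terms.} Every other term of $\mathcal L$ contributes an expression of the form
\[
2\pi\iint\overline{\hat Z(\xi)}\cdot\mathsf K(\xi,\xi')\hat Z(\xi')\,d\xi\,d\xi' .
\]
With $k'=\nu\xi'$, we call the kernel $\mathsf K$ \emph{negligible} if
\[
|\mathsf K(\xi,\xi')|\le\epsilon\big(\eta^4+\eta^{-N}\la k'\ra^{-1/2}\big)h(\xi-\xi'),\qquad|h|_{L^1}\lesssim1 .
\]
We have $|\Lambda^{-1/2}Z|\le\nu^{-1/2}|W|$. So the contribution of a negligible kernel is at most a constant times
\[
\epsilon\eta^4|Z|^2+\epsilon\eta^{-N}\nu^{-1/2}|Z||W|\ \lesssim\ \epsilon\eta^4|Z|^2+\nu\eta^{-2N-4}|W|^2,
\]
which is admissible.

We expand $\mathcal L$ by Proposition~\ref{P:series}, and also expand $(1+q)^{-1}$. Each term is multilinear in $R$ and in coefficients taken among $\tilde\q$, $\tilde v$ and $V$. We move all the weights to the frequency $\xi'$ of $R$. For this we use the triangle inequality in the exponential, Peetre's inequality, and $m(k)\lesssim\la k-k'\ra m(k')$. It costs at most four derivatives on each coefficient. The kernel of a term of degree $n$ is then bounded by $C^n\mathsf m(k')h(\xi-\xi')$, where $|h|_{L^1}$ is the product of the norms $[\cdot]_{\sigma,4}$ of its coefficients. The factor $\mathsf m$ is as follows.
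\[
\begin{array}{l|l|l|l}
\text{term}&\text{acting on}&\text{coefficients always present}&\mathsf m(k')\\\hline
\partial_yf&R_v&\tilde\q&m/\la k'\ra\le\la k'\ra^{-1/2}+\kappa\\
g\,\partial_y\zeta&R_\zeta&q&1/m\le\la k'\ra^{-1/2}\\
\partial_yf&R_\zeta&\epsilon\tilde v&1\\
\epsilon\,\partial_yb&R_v&\epsilon\tilde v&1\\
\epsilon\,\partial_yb&R_\zeta&\epsilon\tilde v,\ \epsilon\tilde v&\la k'\ra/m\le\kappa^{-1}\\
V\partial_y&R&V&1
\end{array}
\]
The series converge by~\eqref{coef}, and the first two rows are negligible. In the next three rows, the terms containing a factor $\tilde\q$ have total size $O(\epsilon^2\eta^{-N})$, so they are negligible too. In the remaining terms we replace $\tilde v$ by $v_a$. The error is at most of size $\epsilon^2\kappa^{-1}\eta^8=\epsilon\eta^4$, hence negligible. By~\eqref{theta} we may also replace $V$ by $V_0$. We are left with $V_0\partial_yR$ and with three terms coming from $f_1$, $b_0$ and $b_1$. The first two are linear in $v_a$, and the third, which contains the Kelvin-Helmholtz instability, is quadratic.

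\emph{Step 3: the principal terms.} These four kernels have size $O(\epsilon\eta^{-N})$ and are supported in $\{|\xi-\xi'|\le2\eta^{-2}\}$. Their restrictions to $\{|\xi'|\le4\eta^{-2}\}$ are negligible, because $\la k'\ra\lesssim1$ there. Since the operators are real, the regions $\xi'>0$ and $\xi'<0$ give conjugate contributions.

Let $\xi'>4\eta^{-2}$. Then $\xi>0$ and $e^{\sigma|\xi|}e^{-\sigma|\xi'|}=e^{\sigma(\xi-\xi')}$. This factor turns $a_i$ and $V_0$ into $a_i^\sigma$ and $V_0^\sigma$. In all the other factors we replace $\xi'$ by $\xi$, and the frequencies of the coefficients by zero. The symbols of $f_1$, $b_0$ and $b_1$ are Lipschitz in the scaled frequencies, so they change by $O(\nu\eta^{-2})$. The same bound holds for $\Theta(k)\Theta(k')^{-1}-I$ and $\la k\ra/\la k'\ra-1$. The powers of $\xi$ change by a relative amount $O(\eta^{-2}/\la\xi'\ra)$, and $\la\xi'\ra\ge\la k'\ra^{1/2}$. All these errors are negligible. Hence, for $\xi'>0$ and up to a negligible kernel,
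\[
\mathsf K(\xi,\xi')=i\,\widehat{V_0^\sigma}(\xi-\xi')+\epsilon\sum_j\mathsf T_j(\xi)\,\widehat{a_j^\sigma}(\xi-\xi')+\epsilon\eta^{-4}\sum_{j,l}\mathsf T_{jl}(\xi)\,\widehat{a_j^\sigma a_l^\sigma}(\xi-\xi'),
\]
with uniformly bounded matrices $\mathsf T_j$ and $\mathsf T_{jl}$.

Let $Z_+=\one_{D>0}Z$. In the first term we may restrict to $\xi>0$, again up to a negligible kernel. By~\eqref{key}, the real part of its contribution is then
\[
-\int\operatorname{Im}V_0^\sigma\,|Z_+(y)|^2\,dy\ \le\ -\epsilon\eta^{-13}\sum_j|a_j^\sigma Z_+|^2+C\epsilon\eta^4|Z|^2 .
\]
Since the $a_l^\sigma$ are bounded in $L^\infty$, the other two terms contribute at most
\[
C\epsilon\eta^{-4}|Z|\sum_j|a_j^\sigma Z_+|\ \le\ C\epsilon\eta^4|Z|^2+C\epsilon\eta^{-12}\sum_j|a_j^\sigma Z_+|^2 .
\]
For small $\epsilon$, the last sum is absorbed by the negative term above. This proves the lemma.
\end{proof}

We turn to the nonlinear term. Let $\check R=(\Lambda R_\zeta,R_v)$. Then $[\check R]_{\sigma,0}\lesssim\kappa^{-1}|W|$ and $|\check R|_{\sigma,3/2}\lesssim\kappa^{-1}|Z|$. Suppose that $|W|\le\epsilon^4$, so that the series of Proposition~\ref{P:series} converge at $\tilde U+R$. By~\eqref{tame} and~\eqref{coef}, the terms of $(\Lambda f,\epsilon b)$ which are at least quadratic in $R$ have norm $O([\check R]_{\sigma,0}|\check R|_{\sigma,3/2})$ in $X^{\sigma,3/2}$. Since $m\lesssim\la k\ra$, we get
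\[
|(\mathcal W\mathcal N(R),W)|\lesssim\kappa^{-2}|W||Z|^2\lesssim\epsilon\eta^4|Z|^2 .
\]
With Lemma~\ref{L:lin} and~\eqref{small}, a solution of~\eqref{eqR} therefore satisfies, as long as $|W|\le\epsilon^4$,
\[
\frac12\frac d{dt}|W|^2\le-\epsilon\eta^3\big||D|^{1/2}W\big|^2+C\epsilon\eta^4|Z|^2+C\nu\eta^{-N}|W|^2+C\varrho|W| .
\]
As $|Z|^2\le|W|^2+||D|^{1/2}W|^2$, the first term absorbs the half derivative in the second. For $t\le1/(\epsilon\eta)$, Gronwall's lemma and the choice of $\beta$ give
\begin{equation}\label{W}
|W(t)|\ \le\ C(1+t)\exp\big(\eta^{-N}\epsilon^{-1/2}-4\eta^2\epsilon^{-2/3}\big)\ \le\ e^{-2/\sqrt\epsilon}.
\end{equation}
By continuity, the condition $|W|\le\epsilon^4$ persists, and~\eqref{W} holds on all of $[0,T]$.

\subsection{Existence of a solution}
Let $\Pi_n=\one_{|D|\le n}$. Let $R_n$ solve the ordinary differential equation in $\Pi_nL^2$ obtained by applying $\Pi_n$ to the right-hand side and to the data in~\eqref{eqR}. The projector $\Pi_n$ is orthogonal and commutes with $\mathcal W$. So the preceding computation is valid for $R_n$, which exists on $[0,T]$ and satisfies~\eqref{W}.

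We now fix $\epsilon$. The functions $\check R_n$ are small in $X^{\eta^2,1}$, hence bounded in $X^{\eta^2/2,j}$ for every $j$. Let $\|R\|_j=|\check R|_{H^j}$. By Proposition~\ref{P:series} and~\eqref{tame}, the map $\mathcal L+\mathcal N$ is Lipschitz on this set, from $\|\cdot\|_1$ to $\|\cdot\|_0$. The right-hand side of~\eqref{eqR} is bounded in an analytic space, so the errors due to $1-\Pi_n$ tend to zero uniformly.

For $R=R_n-R_{n'}$ and any $a\ge1$, splitting the frequencies at $a$ gives $\|R\|_1\le C_\epsilon(a\|R\|_0+e^{-\eta^2a/2})$. We optimize in $a$. The function $Y=\|R_n-R_{n'}\|_0$ then satisfies
\begin{equation}\label{osgood}
Y(t)\le o(1)+C_\epsilon\int_0^tY\log(e+1/Y)\qquad\text{as }n,n'\to\infty .
\end{equation}
By Osgood's lemma, $(R_n)$ is a Cauchy sequence for $\|\cdot\|_0$, uniformly on $[0,T]$. By interpolation, it converges in $C([0,T];X^{\sigma',j})$ for all $\sigma'<\eta^2$ and all $j$. The limit $R$ solves~\eqref{eqR} and satisfies~\eqref{W}. Then $U=U^\flat+R\circ\chi^{-1}$ solves~\eqref{Euler} with data $U^0_\epsilon$. By~\eqref{compo} and~\eqref{W}, $|U-U^\flat|_{\eta^2/2,1}\le e^{-1/\sqrt\epsilon}$.

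\subsection{Uniqueness of the solution}
Let $U'$ be another solution, continuous with values in $X^{\sigma',1}$ for some $\sigma'>0$, and suppose that $U'(t_0)=U(t_0)$. For $t$ close to $t_0$, both solutions lie in the domain of convergence of Proposition~\ref{P:series}. The argument above, with $q=V=0$, shows that $Y=\|U-U'\|_0$ satisfies~\eqref{osgood} from time $t_0$, without the term $o(1)$. So $Y$ vanishes for a short time after $t_0$. By continuation from $t_0=0$, we get $U'=U$ on $[0,T]$. \qed

\end{document}
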